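\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem 1.2}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\no}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ \ }
\DeclareMathOperator{\Stab}{Stab}

\title[Virtual fibers of every large genus]{Virtual fibers of every large genus for orientable and non-orientable hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed orientable hyperbolic 3-manifold has a finite cover that fibers over the circle with fibers of every sufficiently large genus. Every closed non-orientable hyperbolic 3-manifold has a non-orientable finite cover that fibers, with non-orientable fibers of every sufficiently large even genus. The proof carries the gap-filling method of Yazdi and of Khan--Partin--Winarski into towers of finite covers.
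\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic 3-manifold. A \emph{virtual fiber} of $M$ is a connected surface that is the fiber of a fibration of some finite cover of $M$ over the circle. Agol \cite{Agol08,Agol13}, building on work of Kahn--Markovic \cite{KM} and Wise \cite{Wise}, proved Thurston's conjecture that virtual fibers exist. His theorem does not say which surfaces occur, and it is proved after passing to the orientation cover. It leaves two basic questions, which to our knowledge have remained open.

\begin{question}
Does $M$ have virtual fibers of every sufficiently large genus? If $M$ is non-orientable, does it have a non-orientable finite cover that fibers over the circle?
\end{question}

The answer to both is yes. Write $S_g$ and $\no_g$ for the closed orientable and non-orientable surfaces of genus $g$, so that $\chi(S_g)=2-2g$ and $\chi(\no_g)=2-g$.

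\begin{thm}\label{thm:main}
Let $M$ be a closed hyperbolic 3-manifold. There are a finite cover $N$ of $M$ and constants $g_0$ and $B$ with the following properties.
\begin{enumerate}[(i)]
\item If $M$ is orientable, then $N$ fibers over the circle with fiber $S_g$ for every $g\geq g_0$.
\item If $M$ is non-orientable, then so is $N$, and $N$ fibers with fiber $\no_g$ for every even $g\geq g_0$. For every $g\geq g_0$ of one fixed parity, it also fibers with fiber $S_g$ and orientation-reversing monodromy.
\end{enumerate}
In each case the fibration can be chosen so that the stretch factor $\lambda$ of its monodromy satisfies $\log\lambda\leq B/g$.
\end{thm}

For non-orientable $M$, the first question is answered by applying (i) to the orientation cover.

\para{The genus of a fiber}
By Thurston \cite{Thurston}, the fibrations of a 3-manifold are organized into open cones in cohomology. On each cone, the Euler characteristic of the fiber is given by an Euler class. A given cone may miss most genera, and passing to covers does not repair this. For example, suppose that $M$ is orientable, has $b_1(M)=1$, and has fiber $S_h$. Euler classes pull back, so in any finite cover every fiber $S_g$ in the cone of the lifted fibration has $g-1$ divisible by $h-1$. Covers with arbitrarily many fibered cones are known to exist \cite{Agol08,LR}, but those constructions do not control the divisibility of the new Euler classes.

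\para{Stretch factors}
Penner \cite{Penner} showed that the least value of $\log\lambda$ among pseudo-Anosov homeomorphisms of $S_g$ is comparable to $1/g$. McMullen \cite{McMullen} observed that a fibered cone of dimension at least two attains this order for infinitely many $g$. Theorem \ref{thm:main} shows that it is attained for all large $g$ inside every commensurability class of closed hyperbolic 3-manifolds.

\para{Non-orientable manifolds}
The restriction to even genus in (ii) is necessary in general. If $M$ is the mapping torus of an orientation-reversing homeomorphism of $S_h$, then every virtual fiber has even Euler characteristic (Lemma \ref{lem:parity}). We do not know whether odd genera occur whenever $M$ contains a two-sided surface of odd Euler characteristic. We also do not treat manifolds with cusps.

\para{Techniques}
Our starting point is the work of Khan--Partin--Winarski \cite{KPW}, which follows Yazdi \cite{Yazdi} and Leininger--Margalit \cite{LeM}. They study a non-orientable manifold through the invariant cohomology of its orientation cover. They then fill the gaps in a sequence of fiber genera by adding copies of one small surface that lies in the closure of the fibered cone. That surface is $\no_3$ in \cite{KPW} and $S_2$ in \cite{Yazdi,LeM}.

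Covers of a given $M$ need not contain any essential surface of small genus. We use instead several large quasi-Fuchsian surfaces whose Euler characteristics have greatest common divisor $2$. These come from the construction of Kahn--Markovic. The idea of perturbing their measure on pairs of pants is due to Liu--Markovic \cite{LiM}, and Liu \cite{Liu} used it to find surfaces of odd Euler characteristic.

\para{Towers of covers}
To move these surfaces into the closure of a fibered cone we climb a tower of covers, using Kielak's version \cite{Kielak} of Agol's fibering criterion. The tower unwraps the surfaces and multiplies their Euler characteristics, which could destroy the greatest common divisor. We therefore build a tower that unwraps different surfaces by powers of different primes. Towers for a single prime were studied by Koberda--Suciu \cite{KS}. If the primes are odd, the tower also preserves non-orientability. To have somewhere to start it, we construct a non-orientable cover whose fundamental group is that of a special cube complex.

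\para{Outline}
Section \ref{sec:cones} collects the facts we need about fibered cones. In Section \ref{sec:special} we construct the towers and the non-orientable special cover. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} in five steps.

\section{Fibered cones for orientable and non-orientable 3-manifolds}\label{sec:cones}

In this section $N$ is a closed hyperbolic 3-manifold and $w:\pi_1(N)\to\ZZ/2$ is its orientation character. Let $\wh N$ be the cover corresponding to $\ker w$, and let $d\in\{1,2\}$ be its degree. When $d=2$, we denote the deck transformation by $\iota$.

\subsection{The Thurston norm on cohomology}

For $\psi\in H^1(N;\RR)$, let $\wh\psi$ be the pullback to $\wh N$. Following \cite[Section 2]{KPW}, but with a different normalization, we set
\[
x(\psi)=\tfrac1d\,x_{\wh N}(\wh\psi),
\]
where $x_{\wh N}$ is the Thurston norm of $\wh N$.

\para{Dual classes}
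Let $\Sigma$ be a closed oriented surface with a map to $\wh N$. We write $\phi_\Sigma\in H^1(N;\ZZ)$ for the transfer of the Poincar\'e dual of $[\Sigma]$. If $d=2$, the pullback of $\phi_\Sigma$ is Poincar\'e dual to $[\Sigma]-\iota_*[\Sigma]$, because $\iota$ reverses orientation. Applying \cite[Corollaries 6.13 and 6.18]{Gabai} to $\wh N$ gives the following.

\begin{thm}[Gabai]\label{thm:gabai}
\begin{enumerate}[(i)]
\item If $\Sigma$ is connected and $\chi(\Sigma)<0$, then $x(\phi_\Sigma)\leq|\chi(\Sigma)|$.
\item If $\pi:N'\to N$ is a cover of odd degree $n$, then $x(\pi^*\psi)=n\,x(\psi)$ for all $\psi$.
\end{enumerate}
\end{thm}

\subsection{Fibered cones}

A \emph{fibered cone} of $N$ is a non-empty subset of $H^1(N;\RR)$ that is the preimage of the open cone over a fibered face of $\wh N$. There are finitely many, and each is open and convex. The next proposition is essentially contained in \cite[Sections 2 and 3]{KPW}.

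\begin{prop}\label{prop:cones}
\begin{enumerate}[(i)]
\item A non-zero class in $H^1(N;\ZZ)$ is induced by a fibration over the circle if and only if its kernel is finitely generated, and if and only if it lies in a fibered cone.
\item For each fibered cone $C$ there is a linear functional $e_C$, integer valued on $H^1(N;\ZZ)$, such that $e_C\leq x$ everywhere and $e_C=x$ on $\overline C$. The fiber of an integral class $\psi\in C$ has Euler characteristic $-e_C(\psi)$.
\item The product $e_C(\psi)\log\lambda(\psi)$ is bounded on the primitive classes whose rays meet a given compact subset of $C$. Here $\lambda(\psi)$ is the stretch factor of the monodromy.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $\wh\psi$ has index at most two in the kernel of $\psi$, so one is finitely generated exactly when the other is. Part (i) follows from Stallings' fibration theorem \cite{Stallings}, applied to $N$ and $\wh N$, together with \cite{Thurston}.

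On the closure of a fibered cone of $\wh N$, the norm $x_{\wh N}$ agrees with a linear functional that is bounded above by $x_{\wh N}$ everywhere. Restrict this functional to $H^1(N;\RR)$ and divide by $d$ to obtain $e_C$. A fiber of $\psi$ is covered with degree $d$ by a fiber of $\wh\psi$, which gives the formula for the Euler characteristic. The lattice points of an open cone generate the lattice, so $e_C$ is integer valued.

Finally, $\log\lambda(\psi)$ is the value at $\wh\psi$ of Fried's entropy function \cite{Fried}, which is continuous and homogeneous of degree $-1$. This gives (iii).
\end{proof}

\begin{lem}\label{lem:parity}
Suppose that $w$ is the reduction mod $2$ of a class in $H^1(N;\ZZ)$. Then every fiber of every finite cover of $N$ has even Euler characteristic.
\end{lem}

\begin{proof}
The class $w$ is pulled back from a circle, so $w^2=0$. A fiber $F$ is two-sided, so $w_1(F)$ is the pullback of $w$. Hence $\chi(F)\equiv w_1(F)^2[F]=0\pmod 2$.
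\end{proof}

\subsection{Fibering in a tower}

An \emph{RFRS chain} in a group $G$ is a sequence $G=G_0\geq G_1\geq\cdots$ of normal subgroups of finite index, with trivial intersection, such that $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\mathbb{Q})$ for every $i$.

\begin{thm}[Kielak {\cite[Theorems 5.2 and 5.3]{Kielak}}]\label{thm:kielak}
Let $G$ be an infinite finitely generated group whose first $L^2$-Betti number vanishes, and let $(G_i)$ be an RFRS chain in $G$. Then there are an index $i$ and an open set $U\subset H^1(G_i;\RR)$, invariant under non-zero scalars, such that
\begin{enumerate}[(i)]
\item the closure of $U$ contains the image of $H^1(G;\RR)$, and
\item every non-zero integral class in $U$ has finitely generated kernel.
\end{enumerate}
\end{thm}

The statements in \cite{Kielak} mention only a subgroup of finite index. The proof fixes an RFRS chain at the outset, and the subgroup it produces is a term of that chain. We need the theorem in this form.

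\begin{cor}\label{cor:tower}
Let $(G_i)$ be an RFRS chain in $\pi_1(N)$, and let $\phi\in H^1(N;\RR)$. For some $i$, the pullback of $\phi$ to $\HH^3/G_i$ lies in the closure of a fibered cone.
\end{cor}

\begin{proof}
The $L^2$-Betti numbers of $N$ vanish \cite{LL}, so Theorem \ref{thm:kielak} applies. The pullback of $\phi$ is a limit of non-zero rational classes in $U$. By Proposition \ref{prop:cones}(i), each of them lies in one of the finitely many fibered cones.
\end{proof}

\section{Covers of special cube complexes}\label{sec:special}

In this section $M=\HH^3/\Gamma$ is a closed hyperbolic 3-manifold. We write $\Lambda(Q)\subset S^2$ for the limit set of a subgroup $Q\le\Gamma$. If $Q$ is convex cocompact and has infinite index, then $\Lambda(Q)$ is nowhere dense, and the translates of its convex hull form a locally finite family in $\HH^3$.

\subsection{Cubulation and separability}

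For a finite simplicial graph $\Delta$, let $R(\Delta)$ be the Salvetti complex of the associated right-angled Artin group. A compact non-positively curved cube complex $Y$ is \emph{special} if it admits a local isometry to some $R(\Delta)$. Its hyperplanes are then embedded and two-sided, and $\Delta$ may be taken to be the \emph{crossing graph}, whose vertices are the hyperplanes and whose edges record crossings. Local isometries are $\pi_1$-injective, and finite covers of special complexes are special. For these facts see \cite{HW}.

By a \emph{product set} we mean a subset $g_0Q_1g_1\cdots Q_mg_m$ of $\Gamma$, where $g_j\in\Gamma$ and the $Q_j$ are convex cocompact subgroups of infinite index.

\begin{thm}\label{thm:cubes}
\begin{enumerate}[(i)]
\item \textup{(Kahn--Markovic \cite{KM}, Bergeron--Wise \cite{BW})} The group $\Gamma$ acts freely and cocompactly on a $\mathrm{CAT}(0)$ cube complex $\wt X$. The stabilizer of each hyperplane is convex cocompact, and its limit set is a Jordan curve.
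\item \textup{(Agol \cite{Agol13})} The quotient $X=\wt X/\Gamma$ has a finite special cover.
\item \textup{(Haglund--Wise \cite{HW})} If $\wt X/\Gamma_0$ is a finite special cover of $X$, then every convex cocompact subgroup of $\Gamma_0$ is a retract of a finite index subgroup of $\Gamma_0$.
\item \textup{(Minasyan \cite{Minasyan})} Product sets are closed in the profinite topology of $\Gamma$.
\end{enumerate}
\end{thm}

Part (i) does not require orientability. The criterion of Bergeron--Wise applies to $\Gamma$ using the quasi-Fuchsian subgroups of $\ker w$. We fix $\wt X$ from now on, and we abbreviate $\Lambda(\Stab W)$ to $\Lambda(W)$.

\begin{lem}\label{lem:avoid}
If $M$ is non-orientable, then no finite union $P$ of product sets contains every orientation-reversing element of $\Gamma$.
\end{lem}

\begin{proof}
Fix $o\in\HH^3$. Geodesic polygons with a bounded number of sides are uniformly thin. So for $g\in P$, the segment $[o,go]$ lies within a bounded distance of a bounded number of translates of the convex hulls of the groups $Q_j$ that define $P$.

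Suppose that $g_n\in P$ and $g_no\to z\in S^2$. After passing to a subsequence, each of these translates is either constant or leaves every compact set. The ray $[o,z)$ stays near the constant ones, so $z$ lies in a translate of some $\Lambda(Q_j)$. Such points form a meager subset of $S^2$. On the other hand, every point of $S^2$ is a limit of points $go$ with $g$ orientation-reversing.
\end{proof}

\subsection{Towers with prescribed primes}

Let $Y$ be a connected compact special cube complex. Co-orient its hyperplanes, and assign a prime $p(W)$ to each hyperplane $W$. Hyperplanes in covers of $Y$ inherit co-orientations and primes from their images. Let $\theta_W$ be the homomorphism that counts the signed crossings of a loop with $W$.

We define a tower of covers by $Y_0=Y$ and
\[
\pi_1(Y_{i+1})=\{a\in\pi_1(Y_i)\;:\;\theta_W(a)\equiv0 \!\!\pmod{p(W)}\text{ for every hyperplane $W$ of $Y_i$}\}.
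\]
Write $G_i(Y)=\pi_1(Y_i)$. We say that a subgroup of $\pi_1(Y)$ is \emph{carried} by a set of hyperplanes if, up to conjugacy, it is generated by edge loops at one vertex that cross only hyperplanes in that set.

\begin{prop}\label{prop:tower}
The groups $G_i(Y)$ form an RFRS chain in $\pi_1(Y)$, and their indices are products of the assigned primes. If a subgroup $H$ is carried by hyperplanes that all have the same prime $p$, then $[H:H\cap G_i(Y)]$ is a power of $p$ for every $i$.
\end{prop}

\begin{proof}
If $Y_i\to Y$ is regular, its deck group permutes the hyperplanes of $Y_i$ and preserves their primes. So $Y_{i+1}\to Y$ is regular as well. The map $G_i(Y)\to G_i(Y)/G_{i+1}(Y)$ factors through a free abelian group, and its image is a subgroup of $\bigoplus_W\ZZ/p(W)$. The image of $H\cap G_i(Y)$ lies in the summands with $p(W)=p$. This proves everything except that the intersection of the chain is trivial.

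The construction is natural in the following sense. Let $f:Y\to Y'$ be a cubical map, possibly collapsing some edges, such that the preimage of each hyperplane is a union of hyperplanes with the same prime and compatible co-orientations. Then each $\theta_W$ pulls back to a sum of such homomorphisms with the same prime, and the same holds for lifts of $f$. By induction,
\begin{equation}\label{eq:natural}
f_*G_i(Y)\leq G_i(Y')\qquad\text{for all }i.
\end{equation}
Applying this to the local isometry from $Y$ to the Salvetti complex of its crossing graph, we reduce to the case $Y=R(\Delta)$.

Suppose that a non-trivial element $a$ lies in every $G_i(R(\Delta))$. Choose $\Delta$, the primes and $a$ so that $a$ is represented by an edge loop of least possible length. Let $v$ be the vertex of $\Delta$ labeling the first edge of this loop, and let $p$ be its prime. Let $R'$ be the $p$-fold cyclic cover of $R(\Delta)$ defined by the hyperplane labeled $v$. The loop lifts to $R'$.

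The edges of $R'$ labeled $v$ form a cycle of length $p$. The cubes containing them form the product of this cycle with $R(\operatorname{lk}v)$. The rest of $R'$ consists of $p$ copies of $R(\Delta-v)$, one attached at each vertex of the cycle. In this product, collapse all but one edge of the cycle, and include the first edge of the lifted loop among those collapsed. This gives a homotopy equivalence $R'\to R(\Delta')$, where $\Delta'$ consists of $p$ copies of $\Delta$ glued along the star of $v$. The vertices of $\Delta'$ inherit primes from $\Delta$.

The first cover $R(\Delta)_1$ of the tower maps to $R'$, and hence to $R(\Delta')$. By \eqref{eq:natural}, this map sends $G_{i+1}(R(\Delta))$ into $G_i(R(\Delta'))$. So the image of $a$ is a non-trivial element of every $G_i(R(\Delta'))$. It is represented by a shorter loop, which is a contradiction.
\end{proof}

The induction on length follows the single-prime argument of \cite{KS}. As a by-product we recover a known fact.

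\begin{cor}\label{cor:nonsep}
If $Y$ is not simply connected, then it has a non-separating hyperplane.
\end{cor}

\begin{proof}
Otherwise every $\theta_W$ vanishes, and $Y_i=Y$ for all $i$.
\end{proof}

\subsection{A non-orientable special cover}

Two hyperplanes are \emph{in contact} if they are dual to edges with a common vertex. The \emph{contact distance} is the distance in the graph defined by this relation.

\begin{prop}\label{prop:nonor}
If $M$ is non-orientable, then $X$ has a connected finite special cover whose fundamental group contains an orientation-reversing element.
\end{prop}

\begin{proof}
We will cut an orientable special cover along two distant hyperplanes and reglue it crosswise.

\emph{Choosing the hyperplanes.} Let $X_1\to X$ be a finite regular special cover with $\pi_1(X_1)\leq\ker w$. By Corollary \ref{cor:nonsep}, some edge loop $c$ in $X_1$ crosses some hyperplane exactly once. Lift $c$ to a bi-infinite path $\wt c$ in $\wt X$, and let $W$ be a lift of that hyperplane which $\wt c$ crosses. Let $P$ be the set of $g\in\Gamma$ satisfying at least one of the following:
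\begin{itemize}
\item $gW$ is within contact distance $4$ of $W$;
\item $gW$ meets $\wt c$;
\item $W$ meets $g\wt c$.
\end{itemize}
The hyperplanes in contact with a given one fall into finitely many orbits under its stabilizer. Those meeting $\wt c$ fall into finitely many orbits under $\langle c\rangle$. It follows that $P$ is a finite union of product sets.

By Lemma \ref{lem:avoid}, there is an orientation-reversing element $\gamma\notin P$. By Theorem \ref{thm:cubes}(iv), there is a finite index normal subgroup $\Gamma_2$ of $\Gamma$, contained in $\pi_1(X_1)$, such that $\gamma\notin\Gamma_2P$. Let $X_2=\wt X/\Gamma_2$, let $V$ be the image of $W$ in $X_2$, and let $\sigma$ be the deck transformation induced by $\gamma$. The contact distance from $V$ to $\sigma V$ is at least $5$.

The image of $\wt c$ in $X_2$ is a loop that misses $\sigma V$ and crosses $V$, always in the same direction. Its translate by $\sigma$ crosses $\sigma V$ in the same way and misses $V$. So $\theta_V$ and $\theta_{\sigma V}$ are linearly independent, and therefore $X_2\setminus(V\cup\sigma V)$ is connected.

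\emph{Regluing.} Cut $X_2$ along $V$ and $\sigma V$. Use $\sigma$ to glue each side of $V$ to the opposite side of $\sigma V$. Since $\sigma$ covers the identity of $X$, the result is a connected finite cover $X_0$ of $X$, with the same vertices as $X_2$.

An edge of $X_2$ from $y$ to $z$ that crosses $V$ is replaced by an edge from $y$ to $\sigma z$. Close up this new edge by a path from $\sigma z$ to $y$ that avoids both hyperplanes. The projection of the resulting loop to $X$ lifts to a path in $X_2$ from $\sigma z$ to $z$. As $\Gamma_2\le\ker w$ and $w(\gamma)\ne0$, the loop is orientation-reversing.

\emph{Specialness.} Let $\Delta$ be the crossing graph of $X_2$. Let $\mathcal S$ consist of $V$ and the hyperplanes crossing it. The contact distance between $\mathcal S$ and $\sigma\mathcal S$ is at least $3$. Co-orient the hyperplanes so that $\sigma:\mathcal S\to\sigma\mathcal S$ preserves co-orientations. Let $\Delta'$ be the simplicial graph obtained from $\Delta$ by identifying each $A\in\mathcal S$ with $\sigma A$.

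Every cube cut by $V$ has all of its hyperplanes in $\mathcal S$. So the labeling of edges by hyperplanes is consistent across the new gluings, and it defines a cubical map $X_0\to R(\Delta')$. The link of a vertex in $X_0$ is the same as its link in $X_2$, and $X_2\to R(\Delta)$ is a local isometry. It therefore suffices to prove the following: if hyperplanes $A$ and $A'$ of $X_2$ are in contact, and their images in $\Delta'$ are equal or adjacent, then $A$ and $A'$ are respectively equal or adjacent in $\Delta$.

Distinct hyperplanes with the same image are at contact distance at least $3$, which settles the first case. Suppose that the images are adjacent. Then $\sigma^kA$ crosses $\sigma^{k'}A'$ for some $k,k'\in\{-1,0,1\}$. Here $k=1$ is allowed only if $A\in\mathcal S$, and $k=-1$ only if $A\in\sigma\mathcal S$; likewise for $k'$. If $k=k'$, then $A$ crosses $A'$, as required. If $k=-k'\ne0$, then $A$ and $A'$ put $\mathcal S$ in contact with $\sigma\mathcal S$. If exactly one exponent is zero, say $k=0$, then the path $A',A,\sigma^{k'}A'$ joins $\mathcal S$ to $\sigma\mathcal S$ in at most two steps. Both are impossible.
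\end{proof}

\section{Virtual fibers of every large genus}\label{sec:proof}

We now prove the main theorem, which we restate in terms of Euler characteristic.

\begin{mainthm}
Every closed hyperbolic 3-manifold $M$ has a finite cover $N$ which, for every sufficiently large $m$, fibers with connected fiber of Euler characteristic $-2m$ and with $\log\lambda=O(1/m)$. If $M$ is non-orientable, then $N$ and these fibers can be taken non-orientable, and $N$ also has such fibrations with orientable fiber for all large $m$ of one parity.
\end{mainthm}

Write $M=\HH^3/\Gamma$, and fix a finite special cover $\wt X/\Gamma_0$ of $X$. If $M$ is non-orientable, we choose it by Proposition \ref{prop:nonor}, so that $\Gamma_0$ contains an orientation-reversing element $\gamma$.

In Step 1 we construct the surfaces that will fill the gaps. In Steps 2 and 3 we lift them to a cover where together they minimize the Thurston norm. In Step 4 we move them into the closure of a fibered cone, and in Step 5 we produce the fibers.

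\subsection*{Step 1: Constructing the surfaces}

We recall the setting of \cite{KM}. A \emph{good pair of pants} in a closed oriented hyperbolic 3-manifold is an immersed pair of pants whose cuffs are closed geodesics with complex half-length close to a large real constant. Fix an orientation on each cuff $c$. Associated to $c$ is a flat torus $T_c$, a quotient of its unit normal bundle. A good pair of pants has a \emph{foot} in $T_c$ for each occurrence of $c$ as a cuff, and the foot does not depend on how the pants are oriented.

A finitely supported measure $\mu$ on unoriented good pants thus determines a measure $\nu_c$ on $T_c$, by counting feet. For $E\subset T_c$, let $E^\delta$ be its closed $\delta$-neighborhood.

\begin{thm}[Kahn--Markovic {\cite[Theorems 2.1 and 3.4]{KM}}; see also {\cite[Section 2]{LiM}}]\label{thm:KM}
In every closed oriented hyperbolic 3-manifold there are a finitely supported probability measure $\mu$ on unoriented good pants, a number $\delta>0$, and a translation $\tau_c$ of each torus $T_c$, with the following properties.
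\begin{enumerate}[(i)]
\item For each cuff $c$ there is a multiple $\mathfrak m_c$ of Lebesgue measure on $T_c$ such that $\nu_c(E)\leq\mathfrak m_c(E^\delta)$ and $\mathfrak m_c(E)\leq\nu_c(E^\delta)$ for all Borel sets $E$.
\item Let a closed connected oriented surface be assembled from oriented copies of pants in the support of $\mu$. Suppose that at each gluing along a cuff $c$, the feet $a$ and $b$ of the pants inducing the orientations $c$ and $\bar c$ satisfy $\operatorname{dist}(\tau_ca,b)\leq3\delta$. Then the surface is $\pi_1$-injective and quasi-Fuchsian.
\end{enumerate}
\end{thm}

In the notation of \cite{KM}, the map $\tau_c$ is the shear by $1+i\pi$, and one may take $\delta=\epsilon/(4R)$. The error in their equidistribution theorem is exponentially small in $R$, so it is less than $\delta$ when $R$ is large.

\begin{lem}\label{lem:surfaces}
For some $k\geq2$ there are quasi-Fuchsian subgroups $H_j=\pi_1(\Sigma_j)$ of $\Gamma_0\cap\ker w$, for $1\leq j\leq k$, where the $\Sigma_j$ are closed oriented surfaces and
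\[
\gcd\big(\chi(\Sigma_1),\dots,\chi(\Sigma_k)\big)=2.
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:KM} to $\HH^3/(\Gamma_0\cap\ker w)$. Let $E$ be a non-empty subset of the finite support of some $\nu_c$. If $E^{2\delta}\neq T_c$, then $E^{2\delta}\setminus E^\delta$ has non-empty interior, because $T_c$ is connected. In that case
\[
\nu_c(E)\leq\mathfrak m_c(E^\delta)<\mathfrak m_c(E^{2\delta})=\mathfrak m_c\big((\tau_cE)^{2\delta}\big)\leq\nu_c\big((\tau_cE)^{3\delta}\big).
\]
There are only finitely many such strict inequalities, so they persist when the weights of $\mu$ are perturbed slightly. If instead $E^{2\delta}=T_c$, then $\nu_c(E)\leq\nu_c((\tau_cE)^{3\delta})$ holds for any weights.

For every large $n$ we can therefore choose a collection of exactly $n$ pants, counted with multiplicity, whose feet satisfy these inequalities. By Hall's marriage theorem, the feet on each $T_c$ admit a permutation $\pi_c$ with $\operatorname{dist}(\tau_ca,\pi_ca)\leq3\delta$ for every foot $a$.

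Take each of the $n$ pants with both orientations. For each foot $a$ on $T_c$, glue the copy with foot $a$ that induces $c$ to the copy with foot $\pi_ca$ that induces $\bar c$. The result is a closed oriented surface of Euler characteristic $-2n$, and all of its components are quasi-Fuchsian. Let $\Sigma_1,\dots,\Sigma_k$ be the components obtained from two consecutive values of $n$.
\end{proof}

\subsection*{Step 2: Constructing the cover}

Let $H_0=\langle\gamma\rangle$ if $M$ is non-orientable. If $M$ is orientable, we omit the index $0$ throughout.

\begin{prop}\label{prop:cover}
After replacing each $H_j$ by a conjugate in $\Gamma_0$, there is a finite index subgroup $G\leq\Gamma_0$ with the following properties.
\begin{enumerate}[(i)]
\item The group $L=\langle H_0,\dots,H_k\rangle$ is the free product of the $H_j$. It lies in $G$, and there is a retraction $r:G\to L$ with $w\circ r=w$.
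\item The hyperplanes of $Y=\wt X/G$ can be partitioned into two sets, so that the first carries $H_1$ and the second carries each of $H_2,\dots,H_k$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\geq1$, choose a vertex of $\wt X$ and edge paths joining it to its images under a finite generating set of $H_j$. Let $\mathcal W_j$ be the union of the $H_j$-orbits of the hyperplanes crossed by these paths. Set
\[
Z_j=\Lambda(H_j)\cup\bigcup_{W\in\mathcal W_j}\Lambda(W),\qquad Z_0=\Lambda(H_0).
\]
Each $Z_j$ is $H_j$-invariant. For a fixed $W$ and distinct hyperplanes $h_nW$ with $h_n\in H_j$, the convex hulls of the curves $h_n\Lambda(W)$ leave every compact set. So their Euclidean diameters in the ball model tend to zero. They stay within a bounded distance of an orbit of $H_j$, so they accumulate only on $\Lambda(H_j)$. Hence $Z_j$ is closed and nowhere dense.

Choose a closed round disk $D_j\subset S^2\setminus Z_j$ whose $H_j$-translates are pairwise disjoint. Also choose pairwise disjoint closed round disks $D'_0,\dots,D'_k$. Some loxodromic element of $\Gamma_0$ has its repelling point in the interior of $D_j$ and its attracting point in the interior of $D'_j$. Translate $H_j$, $\mathcal W_j$, $Z_j$ and $D_j$ by a high power of it, so that $S^2\setminus D_j\subset D_j'$.

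Now $Z_j\subset D'_j$, and every non-trivial element of $H_j$ maps $S^2\setminus D_j'$ into $D_j'\setminus Z_j$. By Klein's combination theorem \cite{Maskit}, the group $L$ is the free product of the $H_j$ and is convex cocompact. Moreover,
\begin{equation}\label{eq:pingpong}
\ell Z_i\cap Z_j=\varnothing\qquad\text{for all $\ell\in L$ and $i\neq j$.}
\end{equation}
Indeed, we may assume that the reduced word for $\ell$ does not end in $H_i$. If the word is empty, \eqref{eq:pingpong} is clear. If it begins in $H_t$, then $\ell Z_i\subset D_t'\setminus Z_t$, and this set misses $Z_j$.

Let $W$ run over representatives of the $H_1$-orbits in $\mathcal W_1$. Let $W'$ run over representatives of the $H_j$-orbits in $\mathcal W_j$, for $j\geq2$. For each of the finitely many pairs that are equivalent under $\Gamma_0$, choose $g\in\Gamma_0$ with $gW=W'$. Since $\Lambda(W)$ is non-empty, \eqref{eq:pingpong} shows that $g\notin L\Stab(W)$. By Theorem \ref{thm:cubes}(iv), there is a finite index normal subgroup $K$ of $\Gamma_0$ such that $g\notin KL\Stab(W)$ for all of these pairs. So no element of $KL$ takes a hyperplane of $\mathcal W_1$ to a hyperplane of $\mathcal W_j$ with $j\geq2$.

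By Theorem \ref{thm:cubes}(iii), some finite index subgroup $G'$ of $\Gamma_0$ admits a retraction $r:G'\to L$. Put
\[
G=\{g\in G'\cap KL\;:\;w(g)=w(r(g))\}.
\]
This subgroup has finite index and contains $L$, so (i) holds. For (ii), let the first set consist of the images of the hyperplanes in $\mathcal W_1$.
\end{proof}

Let $N_0=\HH^3/G$. It is non-orientable if $M$ is. Each $\Sigma_j$ maps to $\wh N_0$, inducing the inclusion of $H_j$. We record two consequences of (i). First, $b_1(N_0)\geq b_1(L)\geq3$. Second, in the non-orientable case the composition
\begin{equation}\label{eq:omega}
\omega:G\xrightarrow{\ r\ }L\longrightarrow H_0\cong\ZZ
\end{equation}
is an integral class that reduces to $w$ mod $2$.

\subsection*{Step 3: Computing the Thurston norm}

Let $\phi=\phi_{\Sigma_1}+\dots+\phi_{\Sigma_k}\in H^1(N_0;\ZZ)$.

\begin{lem}\label{lem:norm}
We have $x(\phi)=\sum_j|\chi(\Sigma_j)|$.
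\end{lem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:gabai}(i).

For the lower bound, note that $r$ restricts to a retraction of $\pi_1(\wh N_0)$ onto $L^+=L\cap\ker w$. If $M$ is orientable, then $L^+=L$. Otherwise $L^+$ is the free product of $\langle\gamma^2\rangle$ and the $2k$ surface groups $H_j$ and $\gamma H_j\gamma^{-1}$ with $j\geq1$. The latter are represented by the surfaces $\Sigma_j$ and $\iota\Sigma_j$.

Build a $K(L^+,1)$ by joining these surfaces to a central vertex by arcs, and attaching a circle at that vertex in the non-orientable case. The retraction is induced by a map from $\wh N_0$ to this space. That map sends the Poincar\'e dual of $\wh\phi$ to the sum of the fundamental classes of the surfaces, up to signs.

Let $F\subset\wh N_0$ be an embedded surface dual to $\wh\phi$. Make its map to the $K(L^+,1)$ transverse to the midpoints of the arcs. Cut $F$ along the preimages of the midpoints and cap off with disks. This does not increase the Thurston complexity $\chi_-$, and afterwards each component maps to a single piece of the target. Each surface in the target receives a map of non-zero degree from some component. By Kneser's inequality, that component has at least the complexity of its target. Hence $\chi_-(F)\geq d\sum_j|\chi(\Sigma_j)|$.
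\end{proof}

\subsection*{Step 4: The fibered cone}

Choose distinct odd primes $p$ and $q$ that divide none of the numbers $\chi(\Sigma_j)$. Assign $p$ to the first set of hyperplanes in Proposition \ref{prop:cover}(ii), and assign $q$ to the second. Proposition \ref{prop:tower} gives an RFRS chain $(G_i)$ in $G$.

By Corollary \ref{cor:tower}, there is an $i$ such that the pullback $\phi'$ of $\phi$ to $N=\HH^3/G_i$ lies in the closure of a fibered cone $C$. The degree $n$ of $N\to N_0$ is odd, so $N$ is non-orientable if $M$ is.

\begin{prop}\label{prop:euler}
The image of $e_C:H^1(N;\ZZ)\to\ZZ$ is $2\ZZ$.
\end{prop}

\begin{proof}
Pull the surfaces $\Sigma_j$ back along the regular $n$-fold cover $\wh N\to\wh N_0$, and let $\Sigma'$ run over all components of the result. Then $\phi'=\sum\phi_{\Sigma'}$. By Proposition \ref{prop:cones}(ii), Theorem \ref{thm:gabai}(ii) and Lemma \ref{lem:norm},
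\[
\sum_{\Sigma'}e_C(\phi_{\Sigma'})=e_C(\phi')=x(\phi')=n\sum_j|\chi(\Sigma_j)|=\sum_{\Sigma'}|\chi(\Sigma')|.
\]
Each term satisfies $e_C(\phi_{\Sigma'})\leq x(\phi_{\Sigma'})\leq|\chi(\Sigma')|$. So equality holds term by term:
\[
e_C(\phi_{\Sigma'})=|\chi(\Sigma')|\qquad\text{for every }\Sigma'.
\]

A component lying over $\Sigma_j$ covers it with degree $[H_j:H_j\cap G_i]$. By Proposition \ref{prop:tower}, this degree is a power of $p$ if $j=1$, and a power of $q$ if $j\geq2$. The image of $e_C$ therefore contains numbers of the form
\[
p^{a_1}\chi(\Sigma_1),\quad q^{a_2}\chi(\Sigma_2),\quad\dots,\quad q^{a_k}\chi(\Sigma_k).
\]
The first is prime to $q$, and the others are prime to $p$. By Lemma \ref{lem:surfaces}, their greatest common divisor is $2$.

It remains to see that $e_C$ takes only even values. All fibers of $N$ have even Euler characteristic: this is clear if $N$ is orientable, and otherwise it follows from \eqref{eq:omega} and Lemma \ref{lem:parity}. The lattice points of $C$ generate $H^1(N;\ZZ)$, so the claim follows.
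\end{proof}

\subsection*{Step 5: Filling in the gaps}

The proof of Proposition \ref{prop:euler} shows that each $\phi_{\Sigma'}$ lies in $\overline C$. Adding it to a class in $C$ therefore gives another fibered class, and lowers the Euler characteristic of the fiber by $|\chi(\Sigma')|$. Thus the surfaces $\Sigma'$ jointly play the role of the single small surface in \cite{KPW,Yazdi}. We must still make the fibers connected and control their orientability, and this is easiest in coordinates.

Let $b=b_1(N)\geq3$. By Proposition \ref{prop:euler}, we can identify $H^1(N;\ZZ)$ with $\ZZ^b$ so that $e_C(\psi)=2\psi_1$. Fix a point $a\in C$ with $a_1=1$ and $a_2\neq0$.

\begin{lem}\label{lem:lattice}
Let $\rho\in(\ZZ/2)^b$ be non-zero. For every sufficiently large $m\equiv\rho_1\pmod2$ there is a primitive class $\psi\in C$ with $\psi_1=m$ and $\psi\equiv\rho\pmod2$. These classes can be chosen so that $\psi/m\to a$ as $m\to\infty$.
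\end{lem}

\begin{proof}
Set $\psi_1=m$. By the prime number theorem we can choose $\psi_2=ma_2+o(m)$, of parity $\rho_2$, so that $|\psi_2|$ is $\ell$ or $2\ell$ for an odd prime $\ell$. For $j\geq3$, choose $\psi_j=ma_j+O(1)$ of parity $\rho_j$. After adding $2$ to $\psi_3$ if necessary, we may assume that $\ell\nmid\psi_3$.

The greatest common divisor of the coordinates divides $2\ell$ and is prime to $\ell$. It is odd because $\rho\neq0$. So $\psi$ is primitive. Finally $\psi/m\to a$, so $\psi\in C$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cones}, each class $\psi$ from Lemma \ref{lem:lattice} is induced by a fibration of $N$ with connected fiber $F$. We have $\chi(F)=-2m$, and $m\log\lambda(\psi)$ is bounded independently of $m$.

If $M$ is orientable, then $F\cong S_{m+1}$. Both parities of $m$ are covered by some non-zero $\rho$, which proves (i).

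Suppose that $M$ is non-orientable. The fiber $F$ is two-sided, so it is orientable exactly when $w$ vanishes on $\ker\psi$. Since $w\ne0$ on $\pi_1(N)$, this happens exactly when $\psi\equiv\omega\pmod2$, where $\omega$ now denotes the pullback to $N$ of the class \eqref{eq:omega}.

For each parity of $m$ there are $2^{b-1}\geq4$ vectors $\rho$ with $\rho_1\equiv m$. We may choose one that is neither $0$ nor the reduction of $\omega$. Then $F\cong\no_{2m+2}$, and this gives every large even genus.

Finally, take $\rho$ to be the reduction of $\omega$. For all large $m\equiv\omega_1\pmod 2$ we obtain $F\cong S_{m+1}$. The monodromy reverses orientation because $N$ is non-orientable. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem{Agol13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

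\bibitem{BW} N. Bergeron and D. T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012), 843--859.

\bibitem{Fried} D. Fried, \emph{Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. 57 (1982), 237--259.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem{KPW} S. Khan, C. Partin and R. R. Winarski, \emph{Pseudo-Anosov homeomorphisms of punctured nonorientable surfaces with small stretch factor}, Algebr. Geom. Topol. 23 (2023), 2823--2856.

\bibitem{Kielak} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020), 451--486.

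\bibitem{KS} T. Koberda and A. I. Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. 22 (2020).

\bibitem{LeM} C. J. Leininger and D. Margalit, \emph{On the number and location of short geodesics in moduli space}, J. Topol. 6 (2013), 30--48.

\bibitem{Liu} Y. Liu, \emph{Immersing quasi-Fuchsian surfaces of odd Euler characteristic in closed hyperbolic 3-manifolds}, J. Differential Geom. 111 (2019), 457--493.

\bibitem{LiM} Y. Liu and V. Markovic, \emph{Homology of curves and surfaces in closed hyperbolic 3-manifolds}, Duke Math. J. 164 (2015), 2723--2808.

\bibitem{LR} D. D. Long and A. W. Reid, \emph{Finding fibre faces in finite covers}, Math. Res. Lett. 15 (2008), 521--524.

\bibitem{LL} J. Lott and W. L\"uck, \emph{$L^2$-topological invariants of 3-manifolds}, Invent. Math. 120 (1995), 15--60.

\bibitem{Maskit} B. Maskit, \emph{Kleinian groups}, Springer, 1988.

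\bibitem{McMullen} C. T. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 519--560.

\bibitem{Minasyan} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006), 1090--1100.

\bibitem{Penner} R. C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991), 443--450.

\bibitem{Stallings} J. Stallings, \emph{On fibering certain 3-manifolds}, in Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\bibitem{Yazdi} M. Yazdi, \emph{Pseudo-Anosov maps with small stretch factors on punctured surfaces}, Algebr. Geom. Topol. 20 (2020), 2095--2128.

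\end{thebibliography}

\end{document}
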